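\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ball}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
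\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Recovering the tail measure\\ when the tail process does not vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  If the tail process of a stationary regularly varying time series vanishes at infinity, then the
  tail measure factorizes into a radial part and a shift invariant angular measure. We find the
  necessary and sufficient condition for such a factorization, in terms of the paths of the tail
  process, and we compute the angular measure. The tool is the limiting empirical tail of a path. It
  obeys a time change formula in the scale variable, and we determine all its possible laws. For
  Brown--Resnick processes, we show that the factorization exists only if the variogram is bounded
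  or the tail process vanishes, and we find the sharp constant in the logarithmic criterion for the
  latter property.
\end{abstract}

\section{Introduction}

Consider a stationary $\R^d$-valued time series $\{\bX_j,j\in\Z\}$ which is regularly varying with
index $\alpha>0$, and fix a norm $|\cdot|$ on $\R^d$. Its tail process $\bY$, introduced in
\cite{BS}, is the limit as $u\to\infty$, in the sense of finite dimensional distributions, of
$u^{-1}\bX$ given $|\bX_0|>u$. The variable $|\bY_0|$ is Pareto with index $\alpha$ and is
independent of the spectral tail process $\bT=\bY/|\bY_0|$. The same information is carried by the
tail measure $\nu$ of \cite{OS}, the $\sigma$-finite measure on $\sE=(\R^d)^\Z$ such that
\begin{enumerate}[(i)]
\item $\nu(\{\bzero\})=0$ and the restriction of $\nu$ to $\{|\by_0|>1\}$ is the law of $\bY$;
\item $\nu$ is invariant under the backshift $B$;
\item $\nu(tA)=t^{-\alpha}\nu(A)$ for all $t>0$ and all measurable $A$.
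\end{enumerate}

Let $I(\bT)$ be the first time at which $|\bT_j|$ reaches its supremum. Planini\'c and Soulier
\cite[Theorem~3.1]{PS} proved that if $\pr(I(\bT)\in\Z)=1$, or equivalently if
$\lim_{|j|\to\infty}|\bT_j|=0$ almost surely, then for all measurable $H\geq0$,
\begin{equation}\label{eq:PS}
  \nu(H)=\sum_{j\in\Z}\int_0^\infty\E[H(rB^j\bT)\ind{I(\bT)=0}]\,\alpha r^{-\alpha-1}\rmd r\;.
\end{equation}
This formula displays both symmetries of $\nu$ at once. For a measure $\mu$ on
$\sE\setminus\{\bzero\}$, define
\begin{equation}\label{eq:numu}
  \nu_\mu(H)=\int\int_0^\infty H(r\bx)\,\alpha r^{-\alpha-1}\rmd r\,\mu(\rmd\bx)\;.
\end{equation}
Then \eqref{eq:PS} says that $\nu=\nu_\mu$ for an explicit \emph{shift invariant} measure $\mu$. We
call such a representation an \emph{invariant polar decomposition}.

Later work has gone in two directions. Representations as a sum of shifts, such as \eqref{eq:PS},
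exist only when the tail process vanishes at infinity \cite{DHS}, and they have been extended to
continuous time and to random fields \cite{Sou,Last,Has}. On the other hand, every tail measure is of
the form $\nu_\mu$ for some probability measure $\mu$ \cite{DHS,Sou,Last}, but this $\mu$ is built
from arbitrary weights on the time axis and is in general not shift invariant. This leaves the
question of the exact hypothesis under which $\mu$ can be chosen shift invariant. We answer it here.

In Section~\ref{sec:profile} we show that every tail process has an \emph{exceedance profile}
\[
  G(t)=\lim_{n\to\infty}\frac{\#\{|j|\leq n:|\bY_j|>t\}}{\#\{|j|\leq n:|\bY_j|>1\}}\;,\qquad t>0\;,
\]
and that $t^\alpha G(t)$ satisfies the time change formula, with $\log t$ in the role of time. The
arguments which \cite{PS} apply along the time axis can therefore be applied along the scale axis,
whether or not the tail process vanishes.

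This is done in Section~\ref{sec:polar}. Our main result (Theorem~\ref{theo:main}) has no
hypothesis. It identifies the largest part of $\nu$ which has an invariant polar decomposition and
expresses the angular measure in terms of $\bT$, by a formula which contains \eqref{eq:PS}. In
particular (Corollary~\ref{coro:equiv}), $\nu$ has an invariant polar decomposition if and only if
\[
  \lim_{n\to\infty}\frac{\sum_{|j|\leq n}|\bY_j|^\alpha}{\#\{|j|\leq n:|\bY_j|>1\}}<\infty
  \quad\text{a.s.},
\]
and this holds if and only if $\limsup_{t\to\infty}t^\alpha G(t)<1$ almost surely.

There is a classical background to this question. Roy \cite{Roy} showed that the L\'evy measure of a
stationary stable process is the Maharam extension of a nonsingular transformation. In that language,
an invariant polar decomposition corresponds to an equivalent $\sigma$-finite invariant measure. It is
well known that such a measure exists exactly when the Radon--Nikodym cocycle is a coboundary, that
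this can be read on the associated flow, and that it fails in Krieger type~III; see
\cite{Kri,Sch,DS}. Lemma~\ref{lem:gauge} below is a form of the coboundary criterion. What we add is
a condition which can be checked on the paths of $\bY$, together with one explicit functional which
solves the coboundary equation whenever it has a solution.

In Section~\ref{sec:BR} we treat Brown--Resnick processes with an arbitrary variogram $\gamma$.
Theorem~\ref{theo:BR} shows that there are exactly three cases: $\gamma$ is bounded, or the tail
process vanishes almost surely, or all shift invariant sets are scale invariant up to null sets and
no part of $\nu$ has an invariant polar decomposition. The last property means that the ergodic
components of the underlying nonsingular Gaussian transformation have type $\mathrm{III}_1$. The
closest earlier results are those of Marrakchi and Vaes \cite{MV}, which follow \cite{AIM}; see also
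\cite{DL}. For general countable groups, they obtain type III below a critical multiple of the
variogram, and type $\mathrm{III}_1$ under additional mixing or growth assumptions. For the group
$\Z$, we remove these assumptions, exclude type $\mathrm{III}_0$ and include the critical case. We
also show that the tail process vanishes if $\liminf\gamma(j)/\log j>4$, and that $4$ is optimal. The
criterion of \cite[Remark~15]{KSH} has the constant $8$.

Finally, Section~\ref{sec:given} proves that the formula of Section~\ref{sec:profile} is the only
constraint on the law of an exceedance profile.

\paragraph{Notation} Sequences are written in boldface, $(B\by)_j=\by_{j-1}$ and
$\by^*=\sup_j|\by_j|$. We set $I(\by)=j$ if $j$ is the smallest integer with $|\by_j|=\by^*$, and
$I(\by)=\infty$ if there is no such integer. A function $H$ is $\beta$-homogeneous if
$H(t\by)=t^\beta H(\by)$ for all $t>0$, and a set is homogeneous if its indicator is $0$-homogeneous.
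All sets and functions are measurable. We write
\[
  N_n(\by,t)=\#\{|j|\leq n:|\by_j|>t\}\;,\qquad\Sigma_n(\by)=\sum_{|j|\leq n}|\by_j|^\alpha\;.
\]
Results of \cite{PS} are numbered as in its arXiv version.

\section{The scale change formula}
\label{sec:profile}

We recall some facts from \cite[Section~2]{PS}. For $H\geq0$, $k\in\Z$ and $t>0$,
\begin{align}
  \nu(H\ind{\by_0\neq0})&=\int_0^\infty\E[H(r\bT)]\,\alpha r^{-\alpha-1}\rmd r\;,\label{eq:polar}\\
  \E[H(B^k\bY)\ind{|\bY_{-k}|>t}]&=t^{-\alpha}\E[H(t\bY)\ind{|\bY_k|>1/t}]\;,\label{eq:tcY}
\end{align}
and if $H$ is $0$-homogeneous,
\begin{equation}\label{eq:tcT}
  \E[H(B^k\bT)\ind{\bT_{-k}\neq0}]=\E[H(\bT)|\bT_k|^\alpha]\;.
\end{equation}
A shift invariant homogeneous set $A$ is $\nu$-null if and only if $\pr(\bT\in A)=0$. If $\bT$ is any
process with $|\bT_0|=1$ and $\bY$ is its product with an independent Pareto variable, then the time
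change formulas \eqref{eq:tcY} and \eqref{eq:tcT} are equivalent \cite[Appendix~A]{PS}. When they
hold, $\bY$ is the tail process of some stationary time series \cite{Jan,DHS}.

We also use Hopf's ratio ergodic theorem, in the following form. Let $m$ be a $\sigma$-finite shift
invariant measure on $\sE$, let $f,g\geq0$ be integrable and set $A_g=\{\sum_jg\circ B^j>0\}$. Then,
$m$-a.e.\ on $A_g$,
\begin{equation}\label{eq:hopf}
  h=\lim_{n\to\infty}\frac{\sum_{|j|\leq n}f\circ B^j}{\sum_{|j|\leq n}g\circ B^j}
\end{equation}
exists, is finite and satisfies $h\circ B=h$. It is characterized among such functions by the identity
$m(Fhg)=m(Ff\mathbf{1}_{A_g})$ for all a.e.\ shift invariant $F\geq0$. On the conservative part of
$B$, this is the usual one-sided theorem \cite[Section~2.2]{Aar} applied to $B$ and $B^{-1}$. On the
dissipative part, both series converge and the identity follows from the shift invariance of $m$.

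For $\by^*>1$ and $t>0$, define
\[
  G(\by,t)=\limsup_{n\to\infty}\frac{N_n(\by,t)}{N_n(\by,1)}\;.
\]
The non increasing random function $G=G(\bY,\cdot)$ is the exceedance profile. Functionals of $G$ are
understood to be measurable for the product $\sigma$-field.

\begin{lemma}\label{lem:scale}
  Let $t>0$. For $\nu$-almost every $\by$ with $\by^*>1$, the upper limit $G(\by,t)$ is a finite limit,
  $G(B\by,t)=G(\by,t)$, and $G(\by,t)>0$ if and only if $\by^*>t$. For every a.e.\ shift invariant
  $F\geq0$,
  \begin{equation}\label{eq:FG}
    \E[F(\bY)G(t)]=\int F(\by)\ind{|\by_0|>t,\ \by^*>1}\,\nu(\rmd\by)\;.
  \end{equation}
  Moreover, for every functional $K\geq0$,
  \begin{equation}\label{eq:scale}
    t^\alpha\E[K(G)G(t)]=\E\left[K\left(\frac{G(\cdot/t)}{G(1/t)}\right)\ind{G(1/t)>0}\right]\;.
  \end{equation}
\end{lemma}

\begin{proof}
  Apply \eqref{eq:hopf} to $\nu$ with $f=\ind{|\by_0|>t}$ and $g=\ind{|\by_0|>1}$. This gives the
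  convergence, the invariance and \eqref{eq:FG}. Exchanging $f$ and $g$ shows that the limit is
  positive when $\by^*>t$.

  The function $F(\by)=K(G(\by,\cdot))\ind{\by^*>1}$ involves countably many levels, so it is a.e.\
  shift invariant. By \eqref{eq:FG} and the homogeneity of $\nu$, the left hand side of
  \eqref{eq:scale} equals $\E[F(t\bY)]$. Almost surely, $t\bY^*>1$ if and only if $G(1/t)>0$. In that
  case $G(t\bY,s)=G(s/t)/G(1/t)$ almost surely for each $s$, because $N_n(t\bY,s)=N_n(\bY,s/t)$.
\end{proof}

We call \eqref{eq:scale} the scale change formula. Taking $t=2^k$, it shows that the sequence
\begin{equation}\label{eq:S}
  S_k=2^{k\alpha}G(2^k)\;,\qquad k\in\Z\;,
\end{equation}
satisfies \eqref{eq:tcT} with index $1$. We need a one-sided and local version of
\cite[Corollary~3.3]{PS} for such sequences.

\begin{lemma}\label{lem:onesided}
  Let $\bS$ be a non negative sequence with $S_0=1$ which satisfies \eqref{eq:tcT} with index $1$.
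  Then $\sum_{k\in\Z}S_k<\infty$ almost surely on the event
  \[
    \Big\{\limsup_{k\to\infty}S_k<1\Big\}\cup\Big\{\limsup_{k\to-\infty}S_k<1\Big\}\;.
  \]
\end{lemma}

\begin{proof}
  Time reversal preserves the assumption, so we consider only the first event. Let $\bV$ be the
  product of $\bS$ and an independent Pareto variable with index $1$. Set $L=\sup\{k:V_k>1\}$ and
  $N=\#\{k:V_k>1\}$. By \eqref{eq:tcY} with $t=1$,
  \[
    \E[N\ind{L=0}]=\sum_{k\in\Z}\pr(L=-k)\leq1\;.
  \]
  Hence $\pr(L=0,N=\infty)=0$. By \eqref{eq:tcY} again, for every $k$,
  \[
    \pr(L=-k,\,N=\infty)=\pr(L=0,\,N=\infty,\,V_k>1)=0\;.
  \]
  Thus $N<\infty$ almost surely on $\{L<\infty\}$. On $\{\limsup_{k\to\infty}S_k<1\}$, the event
  $\{L<\infty\}$ has positive conditional probability given $\bS$. Since $N\geq\#\{k:S_k\geq1\}$, this
  last number is then almost surely finite, and so $I(\bS)\in\Z$.

  We now repeat the argument with \eqref{eq:tcT}. Writing $\Sigma=\sum_kS_k$, we have
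  $\E[\Sigma\ind{I(\bS)=0}]=\sum_k\pr(I(\bS)=-k)\leq1$. Therefore, for every $k$,
  \[
    \pr(I(\bS)=-k,\,\Sigma=\infty)=\E[S_k\ind{I(\bS)=0,\,\Sigma=\infty}]=0\;.\qedhere
  \]
\end{proof}

\section{Invariant polar decompositions}
\label{sec:polar}

\subsection{Gauges}

In \eqref{eq:PS}, the infargmax does two things: it normalizes the sequence by its supremum, and it
selects a non zero coordinate. We separate these two roles. A \emph{gauge} is a shift invariant
$1$-homogeneous map $\tau:\sE\to[0,\infty]$, and we write $A_\tau=\{0<\tau<\infty\}$. A
\emph{selection} is a $0$-homogeneous map $J$ such that $J(\by)\in\Z$ and $\by_{J(\by)}\neq0$ for
$\nu$-almost every $\by$. Selections always exist: take the index of the non zero coordinate closest
to the origin, with ties broken to the right.

\begin{lemma}\label{lem:gauge}
  Let $\tau$ be a gauge and $J$ a selection. The measure
  \begin{equation}\label{eq:mu}
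    \mu_\tau(H)=\sum_{j\in\Z}\E\left[\tau(\bT)^\alpha H\left(\frac{B^j\bT}{\tau(\bT)}\right)
      \ind{J(B^j\bT)=j,\ \bT\in A_\tau}\right]
  \end{equation}
  is shift invariant and does not depend on $J$, and $\nu_{\mu_\tau}$ is the restriction of $\nu$ to
  $A_\tau$.
\end{lemma}

\begin{proof}
  Let $\mu(H)=\int H(\by/\tau(\by))\ind{1<\tau(\by)<\infty}\,\nu(\rmd\by)$. This measure is shift
  invariant. Splitting the integral according to the value of $J$ and shifting, we get
  \[
    \mu(H)=\sum_{j\in\Z}\int H\left(\frac{B^j\by}{\tau(\by)}\right)
    \ind{1<\tau(\by)<\infty,\ J(B^j\by)=j,\ \by_0\neq0}\,\nu(\rmd\by)\;.
  \]
  By \eqref{eq:polar}, $\mu=\mu_\tau$. Next, the substitution $r=s\tau(\by)$ and the homogeneity of
  $\nu$ give
  \begin{align*}
    \nu_\mu(H)&=\int_0^\infty\int_{A_\tau}H(s\by)\tau(\by)^{-\alpha}\ind{\tau(\by)>1}\,\nu(\rmd\by)\,
                \alpha s^{-\alpha-1}\rmd s\\
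              &=\int_{A_\tau}H(\by)\tau(\by)^{-\alpha}\int_0^{\tau(\by)}\alpha s^{\alpha-1}\rmd s\,\nu(\rmd\by)
                =\nu(H\mathbf{1}_{A_\tau})\;.\qedhere
  \end{align*}
\end{proof}

If $\pr(I(\bT)\in\Z)=1$, we may take $\tau(\by)=\by^*$ and $J=I$. The condition $I(B^j\bT)=j$ then
means that $I(\bT)=0$, which forces $\bT^*=1$. Thus \eqref{eq:mu} reduces to \eqref{eq:PS}.

\subsection{The main result}

The supremum is of no use when it is infinite, and we replace it by a median. If $\Sigma_n(\by)>0$,
let $\tau_n(\by)$ be the unique $t>0$ such that
\[
  \sum_{|j|\leq n}(|\by_j|\wedge t)^\alpha=\frac12\Sigma_n(\by)\;.
\]
Let $\sP$ be the set of $\by$ for which the sequences $\tau_n(B^k\by)$, $k\in\Z$, converge as
$n\to\infty$ to a common limit in $(0,\infty)$. Denote this limit by $\tau_\infty(\by)$, and set
$\tau_\infty=0$ outside $\sP$. Then $\tau_\infty$ is a gauge and $A_{\tau_\infty}=\sP$. Neither
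$\tau_\infty$ nor $\sP$ depends on $\nu$, except through $\alpha$.

\begin{theorem}\label{theo:main}
  Let $\nu$ be the tail measure of a stationary regularly varying time series.
  \begin{enumerate}[(a)]
  \item The restriction of $\nu$ to $\sP$ equals $\nu_\mu$, where $\mu$ is the shift invariant measure
    \eqref{eq:mu} with $\tau=\tau_\infty$.
  \item If $\mu$ is any shift invariant measure with $\nu_\mu\leq\nu$, then
    $\nu_\mu(\sE\setminus\sP)=0$.
  \item Almost surely,
    \begin{equation}\label{eq:Lambda}
      \Lambda:=\lim_{n\to\infty}\frac{\Sigma_n(\bY)}{N_n(\bY,1)}
      =\int_0^\infty G(t)\,\alpha t^{\alpha-1}\rmd t\in[1,\infty]\;,
    \end{equation}
    and the following events coincide up to null sets:
    \[
      \{\bT\in\sP\}\;,\quad\{\Lambda<\infty\}\;,\quad\Big\{\lim_{t\to\infty}t^\alpha G(t)=0\Big\}\;,
      \quad\Big\{\limsup_{t\to\infty}t^\alpha G(t)<1\Big\}\;.
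    \]
    In the last two events, $t\to\infty$ may be replaced by $t\to0$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part (a) is a case of Lemma~\ref{lem:gauge}. In the first two steps, ``a.e.''\ refers to the
  restriction of $\nu$ to $\{\by^*>1\}$.

  \emph{Step 1: the limit \eqref{eq:Lambda}.} Set
  $\Lambda(\by)=\int_0^\infty G(\by,t)\alpha t^{\alpha-1}\rmd t$, which is at least $1$. By
  Lemma~\ref{lem:scale} and Fubini's theorem, for a.e.\ $\by$, all $k\in\Z$ and Lebesgue almost all
  $t$,
  \begin{equation}\label{eq:aet}
    \frac{N_n(B^k\by,t)}{N_n(B^k\by,1)}\to G(\by,t)\;.
  \end{equation}
  In particular $\Lambda$ is a.e.\ shift invariant. We claim that
  \begin{equation}\label{eq:ratio}
    \frac{\Sigma_n(\by)}{N_n(\by,1)}\to\Lambda(\by)\quad\text{a.e.}
  \end{equation}
  Since $\Sigma_n(\by)=\int_0^\infty N_n(\by,t)\alpha t^{\alpha-1}\rmd t$, Fatou's lemma proves this on
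  $\{\Lambda=\infty\}$. For $c<\infty$, let $A_c=\{\by^*>1,\,\Lambda\leq c\}$ and
  $f=|\by_0|^\alpha\mathbf{1}_{A_c}$. Integrating \eqref{eq:FG} against $\alpha t^{\alpha-1}\rmd t$
  gives
  \[
    \nu(Ff)=\E[F(\bY)\Lambda(\bY)\ind{\bY\in A_c}]
  \]
  for all a.e.\ shift invariant $F\geq0$. Hence $f$ is integrable, and the limit in \eqref{eq:hopf}
  with $g=\ind{|\by_0|>1}$ is $\Lambda\mathbf{1}_{A_c}$. This proves \eqref{eq:ratio}.

  \emph{Step 2: a.e.\ $\by$ with $\Lambda(\by)<\infty$ belongs to $\sP$.} The number $\tau_n(B^k\by)$
  is the median of the probability density
  $t\mapsto N_n(B^k\by,t)\alpha t^{\alpha-1}/\Sigma_n(B^k\by)$. By \eqref{eq:aet}, \eqref{eq:ratio} and
  Scheff\'e's lemma, these densities converge in $L^1$ to
  $G(\by,t)\alpha t^{\alpha-1}/\Lambda(\by)$. Since $G(\by,\cdot)$ is monotone, the limit density is
  positive exactly on an interval. It therefore has a unique median, which is the limit of
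  $\tau_n(B^k\by)$ for every $k$.

  \emph{Step 3: proof of (b).} We have $\mu(|\bx_0|^\alpha)=\nu_\mu(\{|\by_0|>1\})\leq1$. Hence $\mu$
  is $\sigma$-finite, and $f=|r\bx_0|^\alpha$ and $g=\ind{r|\bx_0|>1}$ are $\mu$-integrable for every
  $r>0$. Let
  \[
    C=\Big\{\by:\by^*>1,\ \limsup_{n\to\infty}\Sigma_n(\by)/N_n(\by,1)=\infty\Big\}\;.
  \]
  By \eqref{eq:hopf} applied to $\mu$, we have $\mu(\{\bx:r\bx\in C\})=0$ for every $r$. Thus
  $\nu_\mu(C)=0$. By Steps 1 and 2, $\{\by^*>1\}\setminus\sP$ is contained in $C$ up to a $\nu$-null
  set, so it is $\nu_\mu$-null. As $\sP$ is homogeneous, this gives $\nu_\mu(\sE\setminus\sP)=0$.

  \emph{Step 4: end of the proof of (c).} Step 3 applied to the measure of part (a) gives
  $\nu(C\cap\sP)=0$. Together with Steps 1 and 2, this shows that
  $\{\bT\in\sP\}=\{\Lambda<\infty\}$ almost surely. By monotonicity,
  \[
    (1-2^{-\alpha})t^\alpha G(t)\leq\int_{t/2}^tG(s)\alpha s^{\alpha-1}\rmd s\;.
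  \]
  Hence $\Lambda<\infty$ implies that $t^\alpha G(t)$ tends to zero both as $t\to\infty$ and as
  $t\to0$. Conversely, on the event that one of the two upper limits is less than $1$,
  Lemma~\ref{lem:onesided} shows that the sequence \eqref{eq:S} is almost surely summable. Then
  $\Lambda\leq(2^\alpha-1)\sum_kS_k<\infty$.
\end{proof}

\begin{corollary}\label{coro:equiv}
  Each of the following conditions implies the others:
  \begin{enumerate}[(i)]
  \item $\nu$ has an invariant polar decomposition;
  \item there is a gauge $\tau$ with $\pr(0<\tau(\bT)<\infty)=1$;
  \item $\pr(\Lambda<\infty)=1$;
  \item $\pr(\limsup_{t\to\infty}t^\alpha G(t)<1)=1$.
  \end{enumerate}
  When they hold, $\nu=\nu_{\mu_\tau}$ for every gauge as in (ii), and $\tau_\infty$ is such a gauge.
\end{corollary}

\begin{proof}
  By Theorem~\ref{theo:main}, each of (i), (iii) and (iv) is equivalent to $\pr(\bT\in\sP)=1$. This
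  gives (ii) with $\tau=\tau_\infty$. By Lemma~\ref{lem:gauge}, (ii) implies (i).
\end{proof}

\begin{remark}
  By \eqref{eq:FG}, $\E[t^\alpha G(t)]=1$ for all $t\geq1$. Thus an invariant polar decomposition exists
  exactly when almost every path has a lighter tail than the Pareto tail obtained by averaging over
  paths. The strict inequality in (iv) cannot be relaxed, since $t^\alpha G(t)\equiv1$ in
  Theorem~\ref{theo:BR}(c).
\end{remark}

\begin{remark}
  Let $\nu$ be the exponent measure of a stationary max-stable process $\zeta$ with
  $\alpha$-Fr\'echet marginals. Then (i) means that
  \[
    -\log\pr(\zeta_j\leq x_j,\ j\in\Z)=\int\sup_{j\in\Z}\,(f\circ\varphi^j/x_j)^\alpha\,\rmd m
  \]
  for some $\sigma$-finite measure $m$, some function $f\geq0$ and some invertible \emph{measure
    preserving} map $\varphi$. Indeed, one may take for $\mu$ the image of $m$ under
  $(f\circ\varphi^j)_{j\in\Z}$, with the zero sequence removed, and conversely $m=\mu$ and
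  $\varphi=B^{-1}$. Corollary~\ref{coro:equiv} characterizes the processes which have such a
  representation.
\end{remark}

\begin{example}
  Let $\{M_j\}$ be an irreducible null recurrent Markov chain under its two-sided stationary measure,
  normalized so that $\{M_0=o\}$ has mass one for some state $o$. Independently, let $\{\xi_j\}$ be
  i.i.d., positive and unbounded, with $\E[\xi_0^\alpha]=1$. Let $\mu$ be the distribution of
  $\{\xi_j\ind{M_j=o}\}$. For the tail measure $\nu_\mu$ we have $\bT^*=\infty$ almost surely, so there
  is no infargmax. Nevertheless $\pr(\bT\in\sP)=1$, and \eqref{eq:mu} with $\tau=\tau_\infty$ recovers
  a shift invariant angular measure from $\bT$ alone.
\end{example}

\section{Brown--Resnick processes}
\label{sec:BR}

Let $\{W_j,j\in\Z\}$ be a centered Gaussian process with stationary increments and $W_0=0$. Its
variogram is $\gamma(j)=\E[W_j^2]$. The associated Brown--Resnick process \cite{KSH} is stationary
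and max-stable with $\alpha=1$. Its law depends only on $\gamma$, and its spectral tail process is
\[
  \Theta_j=\rme^{W_j-\gamma(j)/2}\;,\qquad j\in\Z\;.
\]
Its tail measure $\nu$ is given by \eqref{eq:numu} with $\mu$ equal to the law of $\bT$.

\begin{theorem}\label{theo:BR}
  Exactly one of the following cases occurs.
  \begin{enumerate}[(a)]
  \item The variogram is bounded, and $\nu=\nu_\mu$ where $\mu$ is the law of a stationary process.
  \item $\sum_j\Theta_j<\infty$ almost surely, and \eqref{eq:PS} holds.
  \item The variogram is unbounded and $\sum_j\Theta_j=\infty$ almost surely. For every shift
    invariant set $A$ and every $t>0$, $tA=A$ up to a $\nu$-null set. Almost surely, $G(t)=1/t$ for all
    $t>0$. No non zero shift invariant measure $\mu$ satisfies $\nu_\mu\leq\nu$.
  \end{enumerate}
\end{theorem}

We write $\|j\|=\gamma(j)^{1/2}$. This function is even and subadditive.

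\subsection{A zero--one law}

The conservative and dissipative parts of Brown--Resnick processes are discussed in \cite{WS}. The
next lemma shows that they cannot coexist.

\begin{lemma}\label{lem:01}
  The probability that $\sum_j\Theta_j<\infty$ is $0$ or $1$.
\end{lemma}

\begin{proof}
  By subadditivity, $\|n\|/n$ converges. If the limit is positive, then
  $\sum_j\E[\Theta_j^{1/2}]=\sum_j\rme^{-\gamma(j)/8}<\infty$, and the probability is $1$.

  Assume that the limit is zero. Set $\xi_k=W_{k+1}-W_k$ and $\eta_k=\xi_{k+1}-\xi_k$. The variable
  $\xi_0-W_n/n$ is a linear combination of the $\eta_k$, and it tends to $\xi_0$ in $L^2$. Hence the
  closed linear span of the $\eta_k$ contains every $\xi_k$ and every $W_j$. Choose an orthonormal
  basis $\{N_i\}$ of this span made of finite linear combinations of the $\eta_k$. By stationarity of
  the $\xi_k$, the sum defining $\E[\eta_kW_j]$ telescopes:
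  \[
    \E[\eta_kW_j]=\E[\xi_{k+1}\xi_0]-\E[\xi_{k+1}\xi_j]\;.
  \]
  So $j\mapsto\E[N_iW_j]$ is bounded for each $i$. Removing finitely many terms from the expansion
  $W_j=\sum_iN_i\E[N_iW_j]$ thus changes $W$ by a bounded sequence, which does not affect the
  convergence of $\sum_j\Theta_j$. Kolmogorov's zero--one law applies.
\end{proof}

\subsection{The conservative case}

In this subsection we assume that $\gamma$ is unbounded and that $\sum_j\Theta_j=\infty$ almost
surely. Let $\lambda$ be the image of $\nu$ under the coordinatewise logarithm. It is the shift
invariant distribution of
\[
  x_j=x_0+W_j-\gamma(j)/2\;,\qquad j\in\Z\;,
\]
where $x_0$ has the infinite distribution $\rme^{-u}\rmd u$ and is independent of $W$.

The plan follows the method of essential values \cite{Sch}. We pair the origin with a site $j$ for
which $\|j\|$ is large, and we change $x_j-x_0$ by a fixed amount through a perturbation which is
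almost constant near $0$ and near $j$. The difficulty is to find a pairing which is stable under this
perturbation. We start from one which is not.

Set $\phi(u)=\rme^{-2|u|}$ and $\Phi_D(\bx)=\sum_{k\in D}\phi(x_k)$. Let $\bx$ have the probability
distribution $\frac34\phi(x_0)\lambda(\rmd\bx)$. Independently, let $D_n$ be uniformly distributed
among the $n$ intervals of $n$ integers which contain $0$. Given $(\bx,D_n)$, choose $T_n=j\in D_n$ with
probability $\phi(x_j)/\Phi_{D_n}(\bx)$. The law of $(\bx,D_n,T_n)$ is
\[
  \frac{3}{4n}\,\frac{\phi(x_0)\phi(x_j)}{\Phi_D(\bx)}\,\ind{0,j\in D}\,\lambda(\rmd\bx)\;,
\]
and the shift invariance of $\lambda$ gives
\begin{equation}\label{eq:exch}
  (B^{-T_n}\bx,\,D_n-T_n,\,-T_n)\stackrel{d}{=}(\bx,D_n,T_n)\;.
\end{equation}

\begin{lemma}\label{lem:far}
  $\|T_n\|\to\infty$ in probability.
\end{lemma}

\begin{proof}
  Fix $R>0$. Let $\ball_R=\{j:\|j\|\leq R\}$ and $p_n(\bx)=\pr(T_n\in\ball_R\mid\bx)$.

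  Suppose first that $\ball_R$ is finite. On the dissipative part of the shift, integrable functions
  are summable along orbits, so $y_j\to0$ $\nu$-a.e.\ there. This part is null by
  Lemma~\ref{lem:onesided} applied to $\bT$. The shift is thus conservative, and
  $\sum_k\phi(x_k)=\infty$ a.e. Hence $\Phi_{D_n}(\bx)\to\infty$ in probability and
  $\E[p_n(\bx)]\to0$.

  Suppose now that $\ball_R$ is infinite. We claim that $\ball_{3R}$ is not covered by finitely many
  translates of $\ball_{2R}$; the argument is that of Weil's lemma on monothetic groups. Assume that
  $\ball_{3R}\subset\bigcup_{|k|\leq\ell}(k+\ball_{2R})$, and pick $p\in\ball_R$ with $p>\ell$. For each
  $j\in\ball_{3R}$ there is $|k|\leq\ell$ such that $j+p-k\in\ball_{3R}$, and $0<p-k<2p$. Starting from
  $0$, we obtain an increasing sequence in $\ball_{3R}$ with gaps less than $2p$. Then
  $\|j\|\leq3R+2p\|1\|$ for all $j$, which is a contradiction.

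  We can therefore find $j_1,j_2,\ldots\in\ball_{3R}$ with $\|j_a-j_b\|>2R$ for $a\neq b$. The sets
  $j_a+\ball_R$ are disjoint. For fixed $N$ and large $n$, summing over intervals $D$ of $n$ integers,
  \[
    \sum_{a=1}^Np_n(B^{-j_a}\bx)=\frac1n\sum_D\sum_{a\leq N:\,j_a\in D}
    \frac{\Phi_{D\cap(j_a+\ball_R)}(\bx)}{\Phi_D(\bx)}\leq2\;,
  \]
  because at most $2n$ intervals contain one of $j_1,\dots,j_N$. For $j\in\ball_{3R}$, the shift
  invariance of $\lambda$ and the Cauchy--Schwarz inequality give
  \[
    \E[p_n(B^{-j}\bx)]=\E\left[p_n(\bx)\frac{\phi(x_{-j})}{\phi(x_0)}\right]
    \geq\E[p_n(\bx)\phi(x_{-j}-x_0)]\geq\frac{(\E[p_n(\bx)])^2}{C_R}\;,
  \]
  where $C_R=\sup_{j\in\ball_{3R}}\E[\rme^{2|W_j-\gamma(j)/2|}]<\infty$. Thus
  $\limsup_n(\E[p_n(\bx)])^2\leq2C_R/N$ for every $N$.
\end{proof}

The stable pairing is provided by the following deterministic lemma, which is proved in the appendix.

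\begin{lemma}\label{lem:weights}
  Fix an integer $m_0\geq0$. For each finite $D\subset\Z$ and $i,j\in D$, there are functions
  $v^D_{ij}=v^D_{ji}\geq0$ and $\rho^D_i\in(0,1]$ of $\bx\in\R^\Z$ with the following properties. They
  are unchanged when $\bx$, $D$, $i$ and $j$ are translated together, and $v^D_{ij}=0$ if
  $\|i-j\|\leq2^{m_0}$. Moreover, with $w^D_{ij}=\phi(x_i-x_j)^4v^D_{ij}$:
  \begin{enumerate}[(i)]
  \item $2(1-\rho^D_i)\leq\sum_{j\in D}w^D_{ij}\leq2^8$;
  \item if $\|i-j\|>2^{m_0}$, then
    $w^D_{ij}\geq\phi(x_i)^5\phi(x_j)^5\rho^D_i\rho^D_j/(2\Phi_D(\bx))$;
  \item if $|g_k-g_l|\leq L\|k-l\|$ for all $k,l$, then
    $v^D_{ij}(\bx+\bg)\leq\rme^{5L\|i-j\|}v^D_{ij}(\bx)$.
  \end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:III1}
  If $F$ is the indicator of a shift invariant subset of $\R^\Z$ and $s\in\R$, then $F(\bx+s)=F(\bx)$
  for $\lambda$-almost every $\bx$. Here $s$ is added to every coordinate.
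\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:far}, there are integers $m_n\to\infty$ with $\pr(\|T_n\|\leq2^{m_n})\to0$. Apply
  Lemma~\ref{lem:weights} with $m_0=m_n$ and define a measure on $\R^\Z\times\Z$ by
  \[
    Q_n(\rmd\bx,\{j\})=\frac1n\sum_Dw^D_{0j}(\bx)\,\lambda(\rmd\bx)\;,
  \]
  where $D$ ranges over the intervals of $n$ integers which contain $0$ and $j$. This measure is
  invariant under $\iota(\bx,j)=(B^{-j}\bx,-j)$. It is carried by $\{\|j\|>2^{m_n}\}$, and its first
  marginal is at most $2^8\lambda$. For $M>0$, let $E_M=\{(\bx,j):|x_0|\vee|x_j|\leq M\}$, which is an
  $\iota$-invariant set.

  \emph{Step 1: the perturbation.} For $\|j\|>1$, define the sequence $\bff^j$ by
  \[
    f^j_k=\frac{\E[W_kW_j]}{\gamma(j)}=\frac{\gamma(k)+\gamma(j)-\gamma(k-j)}{2\gamma(j)}\;.
  \]
  Then
  \begin{equation}\label{eq:f}
    f^j_0=0\;,\quad f^j_j=1\;,\quad|f^j_k-f^j_l|\leq\frac{\|k-l\|}{\|j\|}\;,\quad
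    B^{-j}\bff^j=1-\bff^{-j}\;.
  \end{equation}
  Write $\bx=\bx^\circ+u\bff^j$ with $u=x_j-x_0$, and note that $x^\circ_0=x_0$. Under $\lambda$, the
  variable $u$ is independent of $\bx^\circ$ and has a density proportional to
  $\exp(-u/2-u^2/(2\gamma(j)))$. By Lemma~\ref{lem:weights}(iii) and \eqref{eq:f},
  $v^D_{0j}(\bx^\circ+u\bff^j)$ lies within a factor $\rme^{\pm5|u|}$ of $v^D_{0j}(\bx^\circ)$. Also
  $\phi(u)^4=\rme^{-8|u|}$. Hence, under $Q_n$ and given $(j,\bx^\circ)$, the variable $u$ has a density
  $h$ such that
  \begin{equation}\label{eq:h}
    \rme^{-14|u|-u^2}\leq h(u)/h(0)\leq\rme^{-2|u|}\;.
  \end{equation}
  These bounds do not depend on $n$, $j$ or $\bx^\circ$. Together with the bound on the first marginal
  of $Q_n$, they give
  \begin{equation}\label{eq:tight}
    \lim_{M\to\infty}\sup_n\int_{E_M^c}\phi(x_0)\,\rmd Q_n=0\;.
  \end{equation}

  \emph{Step 2: for bounded $\Psi$, $t\in\R$ and $M>0$,}
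  \begin{equation}\label{eq:cont}
    \lim_{n\to\infty}\int_{E_M}|\Psi(\bx+t\bff^j)-\Psi(\bx)|\,\rmd Q_n=0\;.
  \end{equation}
  By \eqref{eq:h}, $h(u)\leq Ch(u+t)$ for $|u|\leq2M$, where $C$ depends only on $M$ and $t$. Hence
  \[
    \int_{E_M}|\Psi(\bx+t\bff^j)|\,\rmd Q_n\leq C\int_{\{|x_0|\leq M\}}|\Psi(\bx)|\,\rmd Q_n
    \leq2^8C\int_{\{|x_0|\leq M\}}|\Psi|\,\rmd\lambda\;.
  \]
  The set $\{|x_0|\leq M\}$ has finite $\lambda$-measure. By approximation in $L^1$, it thus suffices
  to prove \eqref{eq:cont} when $\Psi$ is a Lipschitz function of finitely many coordinates. In that
  case it follows from $|f^j_k|\leq2^{-m_n}\|k\|$.

  \emph{Step 3: if $A$ is shift invariant and $\lambda(A)>0$, then for some $M$,}
  \begin{equation}\label{eq:mass}
    \liminf_{n\to\infty}Q_n(E_M\cap\{\bx\in A\})>0\;.
  \end{equation}
  In view of \eqref{eq:tight}, it is enough to show that
  \[
    a_n=\frac34\int_{\{\bx\in A\}}\phi(x_0)\,\rmd Q_n=\E\Big[\ind{\bx\in A}\sum_jw^{D_n}_{0j}(\bx)\Big]
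  \]
  has a positive lower limit. Suppose that $a_n\to0$ along a subsequence. By
  Lemma~\ref{lem:weights}(i), $\rho^{D_n}_0\to1$ in probability on $\{\bx\in A\}$ along this
  subsequence. By \eqref{eq:exch}, the same holds for $\rho^{D_n}_{T_n}$, and $x_{T_n}$ has the law of
  $x_0$. But Lemma~\ref{lem:weights}(ii) gives
  \[
    a_n\geq\frac12\E\left[\ind{\bx\in A,\ \|T_n\|>2^{m_n}}\,\phi(x_0)^5\phi(x_{T_n})^4
      \rho^{D_n}_0\rho^{D_n}_{T_n}\right]\;.
  \]
  For every $b>0$, the lower limit of the right hand side along the subsequence is at least
  $\frac12\rme^{-18b}\{\pr(\bx\in A)-2\pr(|x_0|>b)\}$. This is positive for large $b$, a contradiction.

  \emph{Step 4: conclusion.} Apply \eqref{eq:cont} with $\Psi=F$ and $t=s$, and then with
  $\Psi=F(\cdot+s)$ and $t=-s$. In the second integral, compose with $\iota$. By \eqref{eq:f} and the
  shift invariance of $F$,
  \[
    F(B^{-j}\bx-s\bff^{-j}+s)=F(\bx+s\bff^j)\;,\qquad F(B^{-j}\bx+s)=F(\bx+s)\;.
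  \]
  Thus both $|F(\bx+s\bff^j)-F(\bx)|$ and $|F(\bx+s\bff^j)-F(\bx+s)|$ have integrals over $E_M$ which
  tend to zero. Hence $Q_n(E_M\cap\{\bx\in A\})\to0$ for every $M$, where $A$ is the shift invariant
  set $\{F(\cdot+s)\neq F\}$. By \eqref{eq:mass}, $\lambda(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:BR}]
  If $\gamma$ is bounded, the spectral representation of $W$ shows that $W_j=U_j-U_0$ for a centered
  stationary Gaussian sequence $U$. Then $\nu=\nu_\mu$, where $\mu$ is the law of
  $\{\exp(U_j-\E[U_0^2]/2)\}$; see \cite{KSH}. A positive stationary sequence is almost surely not
  summable, so (b) does not hold.

  If $\gamma$ is unbounded and (b) fails, then $\sum_j\Theta_j=\infty$ almost surely by
  Lemma~\ref{lem:01}. Proposition~\ref{prop:III1} gives the statement on invariant sets. In particular
  the sets $\{\by^*>t\}$ all agree up to null sets, so they have full measure. If $F$ is the indicator
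  of an a.e.\ shift invariant set, \eqref{eq:FG} now gives
  \[
    \E[F(\bY)G(t)]=t^{-1}\E[F(t\bY)]=t^{-1}\E[F(\bY)]\;.
  \]
  Choosing the sets $\{G(\by,t)>1/t\}$ and $\{G(\by,t)<1/t\}$ shows that $G(t)=1/t$ almost surely.
  By monotonicity this holds for all $t$ simultaneously. Theorem~\ref{theo:main} then gives
  $\nu(\sP)=0$ and the last assertion.
\end{proof}

\subsection{The logarithmic threshold}

For $\gamma(j)\sim c\log j$, the estimates of \cite[Theorem~B]{AIM} place the transition between (b)
and (c) in the range $2\leq c\leq8$. It occurs at $c=4$, which corresponds to the critical parameter of
Kahane's multiplicative chaos \cite{Kah}. No regularity of $\gamma$ is needed.

\begin{proposition}\label{prop:four}
  If $\liminf_{j\to\infty}\gamma(j)/\log j>4$, then case (b) of Theorem~\ref{theo:BR} holds. If $\gamma$
  is unbounded and $\limsup_{j\to\infty}\gamma(j)/\log j<4$, then case (c) holds.
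\end{proposition}

\begin{proof}
  Let $e_n=\E[\max_{1\leq j\leq n}\Theta_j]=\nu(\{\max_{1\leq j\leq n}y_j>1\})$. Decomposing according to
  the last exceedance shows that $e_n/n\to\vartheta=\pr(\sup_{j\geq1}Y_j\leq1)$. Case (b) implies
  $\vartheta>0$ by \cite[Lemma~3.4]{PS}. The converse follows from Lemmas~\ref{lem:onesided}
  and~\ref{lem:01}.

  We use a known comparison principle; see \cite{DH,DHN}. For a centered Gaussian vector $X$, the
  quantity $\E[\max_i\exp(X_i-\E[X_i^2]/2)]$ is a non decreasing function of the numbers
  $\Gamma_{ij}=\E[(X_i-X_j)^2]$. Here is the short proof. Let $z_i=\exp(X_i-\E[X_i^2]/2)$ and let $\psi$
  be the $\ell^p$ norm, $p\geq2$. Interpolate linearly between two covariance matrices. By Gaussian
  integration by parts and Euler's identity $\sum_jz_j\partial_{ij}\psi(z)=0$, the derivative of
  $\E[\psi(z)]$ is $-\frac14\sum_{i\neq j}\dot\Gamma_{ij}\E[z_iz_j\partial_{ij}\psi(z)]$. Since
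  $\partial_{ij}\psi\leq0$ for $i\neq j$, the claim follows on letting $p\to\infty$.

  Suppose that $\gamma(j)\leq c\log j$ for large $j$, with $0<c<4$. For large $n$, compare
  $(W_1,\dots,W_n)$ with $n$ independent variables of variance $(c/2)\log n$. Bounding the maximum by
  the $\ell^p$ norm and using Jensen's inequality gives $e_n\leq n^{1/p+(p-1)c/4}$. This is $o(n)$ for
  $1<p<4/c$. Hence $\vartheta=0$.

  Consider next $\gamma_c(j)=(c/2)\log(1+j^2)$ with $c>4$. It is a variogram, since
  $\log(1+j^2)=2\int_0^\infty(1-\cos ju)\rme^{-u}u^{-1}\rmd u$. The Sudakov--Fernique comparison with
  independent variables gives
  \[
    \E\Big[\max_{|j|\leq n}W_j\Big]\leq\sqrt{\gamma_c(2n)\log(2n+1)}\sim\sqrt c\,\log n\;.
  \]
  By Gaussian concentration, for each $\epsilon>0$ the maximum exceeds its mean by $\epsilon\log n$
  with probability at most $n^{-\delta}$, for some $\delta>0$ and all large $n$. The Borel--Cantelli
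  lemma along $n=2^k$ yields $\limsup_{|j|\to\infty}W_j/\log|j|\leq\sqrt c<c/2$ almost surely. Thus
  $\Theta_j\to0$, and $\vartheta>0$ for $\gamma_c$.

  Finally, if $\liminf\gamma(j)/\log j>4$, choose $c>4$ and $a>0$ such that
  $\gamma(j)+2a\geq\gamma_c(j)$ for all $j\neq0$. The left hand side is the variogram of $W_j+N_j-N_0$,
  where the $N_j$ are i.i.d.\ $\mathcal N(0,a)$ and independent of $W$. By comparison this process is in
  case (b), so $\sum_j\Theta_j\rme^{N_j}<\infty$ almost surely. By symmetry the same holds with $-N_j$,
  and therefore $\sum_j\Theta_j<\infty$.
\end{proof}

For the remaining unbounded variograms, Theorem~\ref{theo:BR} still applies and $\vartheta$ decides
between (b) and (c), but we do not obtain an explicit test on $\gamma$.

\section{Tail processes with a given profile}
\label{sec:given}

By \eqref{eq:scale}, $\E[G(t)]=t^{-\alpha}\pr(\bY^*>1/t)$, which is continuous in $t$. Since $G$ is
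monotone, it has a right-continuous modification. We now show that there is no constraint on its law
other than \eqref{eq:scale}. This is a counterpart of Krieger's theorem that every ergodic flow is an
associated flow \cite{Kri}. The exchange of time and scale is reminiscent of the adjoint flow of
\cite{VV}.

\begin{theorem}\label{theo:given}
  Let $\Gamma:(0,\infty)\to[0,\infty)$ be a random, non increasing and right-continuous function with
  $\Gamma(1)=1$. Then $\Gamma$ has the finite dimensional distributions of the exceedance profile of a
  stationary regularly varying time series with index $\alpha$ if and only if it satisfies
  \eqref{eq:scale} for all $t>0$.
\end{theorem}

\begin{proof}
  Necessity is Lemma~\ref{lem:scale}. Conversely, \eqref{eq:scale} gives
  $\E[\Gamma(t)]\leq t^{-\alpha}$, so $\Gamma(t)\to0$ almost surely as $t\to\infty$. Let $\bV$ be
  independent of $\Gamma$ and distributed as the tail process of the Brown--Resnick process with
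  variogram $\log(1+j^2)$. By Proposition~\ref{prop:four} and Theorem~\ref{theo:BR}, its profile is
  $1/t$.

  For a non increasing right-continuous $g$ which vanishes at infinity and a positive sequence $\bv$,
  define
  \[
    q(g,\bv)_j=\sup\{s>0:g(s)v_j>1\}\;,\qquad\sup\emptyset=0\;.
  \]
  Then $q(g,\bv)_j>t$ if and only if $g(t)v_j>1$. Moreover $q(g,\cdot)$ commutes with the shift,
  $q(cg,\bv)=q(g,c\bv)$ and $q(g(\cdot/t),\bv)=t\,q(g,\bv)$.

  Set $\bY=q(\Gamma,\bV)$, so that $Y_0>1$. We apply \eqref{eq:tcY} to $\bV$ conditionally on $\Gamma$,
  with index $1$ and threshold $1/\Gamma(t)$, and then \eqref{eq:scale} to $\Gamma$ conditionally on
  $\bV$. This gives
  \begin{align*}
    \E[H(B^k\bY)\ind{Y_{-k}>t}]
    &=\E[H(q(\Gamma,B^k\bV))\ind{\Gamma(t)V_{-k}>1}]\\
    &=\E[\Gamma(t)H(q(\Gamma/\Gamma(t),\bV))\ind{V_k>\Gamma(t)>0}]\\
    &=t^{-\alpha}\E[H(q(\Gamma(\cdot/t),\bV))\ind{\Gamma(1/t)V_k>1}]\\
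    &=t^{-\alpha}\E[H(t\bY)\ind{Y_k>1/t}]\;.
  \end{align*}
  Thus $\bY$ satisfies \eqref{eq:tcY}. The case $k=0$, $t\geq1$ shows that $Y_0$ is Pareto with index
  $\alpha$ and independent of $\bY/Y_0$. By \cite{Jan,DHS}, $\bY$ is the tail process of a stationary
  time series. Finally, for each $t>0$, almost surely,
  \[
    \frac{N_n(\bY,t)}{N_n(\bY,1)}=\frac{N_n(\bV,1/\Gamma(t))}{N_n(\bV,1)}\to\Gamma(t)\;,
  \]
  where the numerators are zero if $\Gamma(t)=0$.
\end{proof}

\begin{example}
  Let $\xi$ be a positive, stationary and continuously differentiable process on $\R$, with
  $\E[\xi(0)]=1$ and $\xi'\leq\alpha\xi$. Under the probability measure with density $\xi(0)$, the
  function $\Gamma(t)=t^{-\alpha}\xi(\log t)/\xi(0)$ satisfies \eqref{eq:scale}, by stationarity. For
  instance, take $\xi(u)=1+\epsilon\cos(u+U_1)+\epsilon\cos(\sqrt2u+U_2)$ with small $\epsilon>0$ and
  independent uniform phases. We obtain a tail process for which $t^\alpha G(t)$ oscillates
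  quasi-periodically in $\log t$. No part of its tail measure has an invariant polar decomposition,
  and its profile is not Pareto.
\end{example}

\appendix
\section*{Appendix}
\section{Proof of Lemma~\ref{lem:weights}}

We drop the superscript $D$. The weights are built scale by scale, and $\rho_i^m$ is the capacity
which is left at site $i$ after scale $m$. Set $\psi_{ik}=\phi(x_i-x_k)$ and $\rho^m_i=1$ for
$m\leq m_0$. For $m>m_0$ and $i,k\in D$, write $i\sim_mk$ if $2^{m-1}<\|i-k\|\leq2^m$. Define
recursively
\begin{gather*}
  Z^m_i=\sum_{k\sim_mi}\psi_{ik}\rho^{m-8}_k\;,\qquad
  v_{ij}=\frac{\rho^{m-8}_i\rho^{m-8}_j}{Z^m_i+Z^m_j}\quad\text{if }i\sim_mj\;,\\
  q^m_i=\sum_{j\sim_mi}\frac{\psi_{ij}^4\rho^{m-8}_j}{Z^m_i+Z^m_j}\;,\qquad
  \rho^m_i=\rho^{m-1}_i(1-q^m_i/2)\;.
\end{gather*}
Set $v_{ij}=0$ if $\|i-j\|\leq2^{m_0}$. Since $\psi_{ij}\leq1$, we have $0\leq q^m_i\leq1$. Since $D$ is
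finite, the non increasing sequence $\rho^m_i$ is eventually constant, and we call its limit $\rho_i$.
Symmetry and translation covariance are clear.

(i) We have $\sum_{j\sim_mi}w_{ij}=q^m_i\rho^{m-8}_i$ and
$\rho^{m-1}_i\leq\rho^{m-8}_i\leq2^7\rho^{m-1}_i$. Hence
\[
  2(\rho^{m-1}_i-\rho^m_i)\leq\sum_{j\sim_mi}w_{ij}\leq2^8(\rho^{m-1}_i-\rho^m_i)\;,
\]
and it remains to sum over $m$.

(ii) The triangle inequality gives $\phi(x_i)\phi(x_k)\leq\psi_{ik}\leq\phi(x_k)/\phi(x_i)$. Thus
$Z^m_i\leq\Phi_D(\bx)/\phi(x_i)$, and $Z^m_i+Z^m_j\leq2\Phi_D(\bx)/(\phi(x_i)\phi(x_j))$. Since
$\rho^{m-8}_i\geq\rho_i$, the bound follows.

(iii) For a positive function $a$ of $\bx$, write $\Delta a=|\log a(\bx+\bg)-\log a(\bx)|$. Let
$\delta_m=\max_i\Delta\rho^m_i$, so that $\delta_m=0$ for $m\leq m_0$. If $i\sim_mk$, then
$\Delta\psi_{ik}\leq2L2^m$. Therefore, when $i$ has a neighbor at scale $m$,
\[
  \Delta Z^m_i\leq\delta_{m-8}+2L2^m\;,\qquad\Delta q^m_i\leq2\delta_{m-8}+10L2^m\;.
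\]
Otherwise $q^m_i$ vanishes identically. The function $s\mapsto\log(1-\rme^s/2)$ is $1$-Lipschitz on
$(-\infty,0]$, so
\[
  \delta_m\leq\delta_{m-1}+2\delta_{m-8}+10L2^m\;.
\]
As $16+\frac14+10\leq32$, induction gives $\delta_m\leq32L2^m$. Finally, if $i\sim_mj$,
\[
  \Delta v_{ij}\leq3\delta_{m-8}+2L2^m\leq\tfrac{19}{8}L2^m\leq5L\|i-j\|\;.
\]
This proves (iii).\qed

\begin{thebibliography}{99}
\small
\bibitem{Aar} J. Aaronson. \emph{An Introduction to Infinite Ergodic Theory}. American Mathematical
  Society, 1997.
\bibitem{AIM} Y. Arano, Y. Isono and A. Marrakchi. Ergodic theory of affine isometric actions on
  Hilbert spaces. \emph{Geom. Funct. Anal.} 31, 2021.
\bibitem{BS} B. Basrak and J. Segers. Regularly varying multivariate time series. \emph{Stochastic
    Process. Appl.} 119, 2009.
\bibitem{DL} A. I. Danilenko and M. Lema\'nczyk. Ergodic cocycles of IDPFT systems and nonsingular
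  Gaussian actions. arXiv:2006.08567.
\bibitem{DS} A. I. Danilenko and C. E. Silva. Ergodic theory: nonsingular transformations.
  arXiv:0803.2424.
\bibitem{DH} K. D\c{e}bicki and E. Hashorva. Approximation of supremum of max-stable stationary
  processes and Pickands constants. \emph{J. Theoret. Probab.} 33, 2020.
\bibitem{DHN} K. D\c{e}bicki, E. Hashorva and S. Novikov. Expected infimum and persistence
  probabilities of log-normal stationary Brown--Resnick processes. arXiv:2609.12321.
\bibitem{DHS} C. Dombry, E. Hashorva and P. Soulier. Tail measure and spectral tail process of
  regularly varying time series. \emph{Ann. Appl. Probab.} 28, 2018.
\bibitem{Has} E. Hashorva. Cluster random fields and random-shift representations. arXiv:2206.15064.
\bibitem{Jan} A. Jan{\ss}en. Spectral tail processes and max-stable approximations of multivariate
  regularly varying time series. \emph{Stochastic Process. Appl.} 129, 2019.
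\bibitem{KSH} Z. Kabluchko, M. Schlather and L. de Haan. Stationary max-stable fields associated to
  negative definite functions. \emph{Ann. Probab.} 37, 2009.
\bibitem{Kah} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9, 1985.
\bibitem{Kri} W. Krieger. On ergodic flows and the isomorphism of factors. \emph{Math. Ann.} 223,
  1976.
\bibitem{Last} G. Last. Tail processes and tail measures: an approach via Palm calculus.
  \emph{Extremes} 26, 2023.
\bibitem{MV} A. Marrakchi and S. Vaes. Nonsingular Gaussian actions: beyond the mixing case.
  \emph{Adv. Math.} 397, 2022.
\bibitem{OS} T. Owada and G. Samorodnitsky. Tail measures of stochastic processes or random fields
  with regularly varying tails. Technical report, 2012.
\bibitem{PS} H. Planini\'c and P. Soulier. The tail process revisited. \emph{Extremes} 21, 2018.
  arXiv:1706.04767.
\bibitem{Roy} E. Roy. Maharam extension and stationary stable processes. \emph{Ann. Probab.} 40,
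  2012.
\bibitem{Sch} K. Schmidt. \emph{Cocycles on Ergodic Transformation Groups}. Macmillan, 1977.
\bibitem{Sou} P. Soulier. The tail process and tail measure of continuous time regularly varying
  stochastic processes. \emph{Extremes} 25, 2022.
\bibitem{VV} S. Vaes and B. Verjans. Orbit equivalence superrigidity for type $\mathrm{III}_0$
  actions. \emph{Ergodic Theory Dynam. Systems} 43, 2023.
\bibitem{WS} Y. Wang and S. A. Stoev. On the structure and representations of max-stable processes.
  \emph{Adv. in Appl. Probab.} 42, 2010.
\end{thebibliography}

\end{document}
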